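\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\def\N{\mathbb N}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cU{\mathcal U}
\def\fS{\mathfrak S}
\def\eps{\varepsilon}
\def\sd{\mathbin{\triangle}}
\def\noi{\noindent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Restricted diagonalization for arbitrary operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an orthonormal basis of a separable Hilbert space $\cH$ and a proper two-sided ideal $\cJ$ of $\cB(\cH)$. An operator is restricted diagonalizable if some unitary in $I+\cJ$ makes it diagonal in this basis. Chiumiento and Massey characterized these operators when $\cJ$ is arithmetic mean closed. We characterize them for every $\cJ$: a normal operator is restricted diagonalizable if and only if its spectral projections differ from diagonal projections by operators whose singular values are all dominated by those of one element of $\cJ$. More precisely, we determine the smallest possible singular values of $U-I$, over all diagonalizing unitaries $U$, up to universal constants. One unitary is therefore optimal for all ideals at once. We also ask whether the common bound can be omitted, as in Loreaux's theorem for finite spectrum. It can for the finite rank operators and the Schatten ideals with $0<p\le\infty$. It can for all ideals exactly when the multiplicities of the eigenvalues are bounded, with finitely many exceptions.
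\end{abstract}

\section{Introduction}

Throughout, $\cH$ is a complex Hilbert space with a fixed orthonormal basis $\{e_i\}_{i\ge1}$, and $\cD\subset\cB(\cH)$ is the algebra of operators that are diagonal in this basis. For an operator ideal $\cJ$, we write $\cU_\cJ(\cH)$ for the group of unitaries $U$ with $U-I\in\cJ$. Following Belti\c{t}\u{a}, Patnaik and Weiss \cite{BPW}, an operator $A$ is \textit{$\cU_\cJ(\cH)$-diagonalizable}, or \textit{restricted diagonalizable}, if $UAU^*\in\cD$ for some $U\in\cU_\cJ(\cH)$.

This paper has two purposes. The first is to characterize restricted diagonalizable operators for every proper ideal. The second is to find out when the property can be tested on one spectral projection at a time.

We begin with what is known. Pairs of projections that are conjugate under $\cU_\cJ(\cH)$ were described by Brown, Douglas and Fillmore \cite{BDF} for the compact operators, and by Kaftal and Loreaux \cite{KL} for all proper ideals. From this, Loreaux \cite[Thm.~3.4]{L} deduced that a normal operator $A$ with finite spectrum is $\cU_\cJ(\cH)$-diagonalizable if and only if
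\begin{equation}\label{L}
\begin{gathered}
\text{for each spectral projection $P$ of $A$ there is}\\
\text{a projection $E\in\cD$ such that $P-E\in\cJ$.}
\end{gathered}
\end{equation}
The work closest to ours is that of Chiumiento and Massey \cite{CM}. They consider a diagonalizable operator $A$ with infinitely many eigenprojections $P_n$. By \cite[Thm.~3.2]{CM}, $A$ is $\cU_\cJ(\cH)$-diagonalizable if there are diagonal projections $E_n$ such that
\begin{equation}\label{CM}
\sum_{n\ge1}(I-E_n)P_n\in\cJ\qquad\text{and}\qquad\sum_{n\ge1}E_n(I-P_n)\in\cJ,
\end{equation}
the series being weakly convergent, and the converse holds if $\cJ$ is arithmetic mean closed. This hypothesis excludes the finite rank operators, the Schatten ideals $\fS_p$ with $p<1$, and the weak trace class.

Our characterization uses the sequence
$$
\delta_r(A)=\sup_{P}\ \inf_{E}\ a_r(P-E),\qquad r\ge0.
$$
Here $P$ runs over the spectral projections of the normal operator $A$ associated with Borel sets, $E$ runs over the diagonal projections, and $a_r(T)$ is the distance from $T$ to the operators of rank at most $r$. Every unitary $U$ that diagonalizes $A$ satisfies $\delta_{2r}(A)\le a_r(U-I)$. We prove that if $\delta_r(A)\to0$, then some diagonalizing unitary satisfies
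$$
a_{4000r}(U-I)\le300\,\delta_r(A)\qquad\text{for all }r\ge0.
$$
Thus $A$ is $\cU_\cJ(\cH)$-diagonalizable exactly when $\delta(A)$ is the singular value sequence of an element of $\cJ$. The proper ideal $\cJ$ is arbitrary, and $A$ is not assumed to have any eigenvalue.

The restriction on $\cJ$ in \cite{CM} comes from pinching, which is an average over a group. Averaging is also the classical way to produce commuting or intertwining operators modulo the compact operators or a Banach Schatten ideal; see Johnson and Parrott \cite{JP} and Hoover \cite{Ho}. A general ideal is not stable under such averages. Instead, we attach a positive quadratic form to the graph of an operator and take a nonlinear mean of its translates. The mean is one of those defined by fixed point equations by P\'alfia \cite{Pa} and Hiai and Lim \cite{HL}. Graphs were used by Kazhdan and Polishchuk \cite{KP} for the algebraic problem in which all errors have bounded rank. To choose the diagonal projections coherently, we use the Fourier analysis of the Blum--Luby--Rubinfeld linearity test given in \cite{BCHKS}.

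\medskip

The paper is organized as follows. Section \ref{prelim} fixes notation and collects elementary facts.

In Section \ref{main} we prove the characterization and the estimate above (Theorems \ref{teo ideal} and \ref{teo optimal}). We then extend to all proper ideals the criterion of \cite{CM} for the conjugacy of two decompositions of the identity. We also show that \eqref{CM} is a characterization only for arithmetic mean closed ideals, so a different condition is unavoidable.

In Section \ref{single} we study \eqref{L} for arbitrary normal operators. It is sufficient for many classical ideals (Theorems \ref{teo compact} and \ref{teo classical}), and for all ideals under a bound on multiplicities (Theorem \ref{teo bounded}). Without that bound it is insufficient, even for an arithmetic mean closed Banach ideal (Theorem \ref{teo counter}).

\section{Preliminaries}\label{prelim}

We write WOT and SOT for the weak and strong operator topologies, and $1_\Delta(T)$ for the spectral projection of a normal operator $T$ on a Borel set $\Delta$. A \textit{decomposition of the identity} is a finite or infinite sequence $\{P_n\}$ of mutually orthogonal projections, possibly zero, with sum $I$. For a set $S$ of indices we put $P_S=\sum_{n\in S}P_n$.

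\medskip

\noi\textbf{Singular values.} For $T\in\cB(\cH)$ and $r\ge0$, let
$$
a_r(T)=\inf\{\|T-F\|:\rank F\le r\}.
$$
If $T$ is compact, $a(T)=\{a_r(T)\}_{r\ge0}$ is its singular value sequence, indexed from zero.

\begin{rem}\label{facts}
The following standard facts will be used freely.
\begin{itemize}
\item[i)] $a_r(T)\le t$ if and only if $\rank 1_{(t,\infty)}(|T|)\le r$, if and only if $\|Tx\|\le t\|x\|$ on a closed subspace of codimension at most $r$.
\item[ii)] $a_{r+k}(T+T')\le a_r(T)+a_k(T')$, $a_r(XTY)\le\|X\|\,a_r(T)\,\|Y\|$ and $a_r(T^*)=a_r(T)$.
\item[iii)] $a_r$ is WOT lower semicontinuous, since $a_r(T)$ is the supremum of $a_r(\Pi T\Pi)$ over the finite rank projections $\Pi$.
\item[iv)] If $E,E'$ are diagonal projections and $a_r(E-E')<1$, then $\rank(E-E')\le r$. The same holds for diagonal symmetries (self-adjoint unitaries), with $2$ in place of $1$.
\end{itemize}
\end{rem}

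\noi\textbf{Operator ideals.} We refer to \cite{DFWW,GK}. A two-sided ideal $\cJ$ of $\cB(\cH)$ is \textit{proper} if it is neither $\{0\}$ nor $\cB(\cH)$. It then lies between the finite rank operators $\cF(\cH)$ and the compact operators $\cK(\cH)$, and $T\in\cJ$ if and only if $a(T)$ belongs to the \textit{characteristic set} $\Sigma(\cJ)=\{a(X):X\in\cJ\}$. This set is a cone. It contains every non-increasing sequence $\beta\ge0$ such that $\beta_{mr}\le C\alpha_r$ for all large $r$, for some $\alpha\in\Sigma(\cJ)$, $m\in\N$ and $C>0$.

The ideal is \textit{arithmetic mean closed} if $T\in\cJ$ whenever there is $X\in\cJ$ with $\sum_{r<n}a_r(T)\le\sum_{r<n}a_r(X)$ for all $n$. Let $\cC(T)\in\cD$ be the diagonal part of $T$. Kaftal and Weiss \cite[Thm.~4.5]{KW} proved that $\cJ$ is arithmetic mean closed if and only if $\cC(\cJ)\subset\cJ$.

\medskip

\noi\textbf{Spectral projections.} For a projection $P$, set
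$$
d_r(P)=\min\{a_r(P-E):E\in\cD\text{ a projection}\}.
$$
The diagonal projections form a SOT compact set. Hence, by Remark \ref{facts} iii), the minimum is attained and $d_r$ is SOT lower semicontinuous.

For a normal operator $A$, let $\cP(A)=\{1_\Delta(A):\Delta\text{ Borel}\}$, so that $\delta_r(A)=\sup_{P\in\cP(A)}d_r(P)$. This set is an abelian group under $P\sd Q=P+Q-2PQ$. The map $P\mapsto I-2P$ identifies it with a multiplicative group $G(A)$ of symmetries. This group is locally finite, that is, its finitely generated subgroups are finite. The identity $gh-ff'=(g-f)h+f(h-f')$, applied to symmetries, gives
\begin{equation}\label{subadd}
d_{r+k}(P\sd Q)\le d_r(P)+d_k(Q),\qquad P,Q\in\cP(A).
\end{equation}

\section{Restricted diagonalization}\label{main}

We state first the characterization, and then the estimate from which it follows.

\begin{teo}[Arbitrary ideals]\label{teo ideal}
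For a proper operator ideal $\cJ$ and a normal operator $A\in\cB(\cH)$, the following are equivalent:
\begin{itemize}
\item[i)] $A$ is $\cU_\cJ(\cH)$-diagonalizable;
\item[ii)] $\delta(A)\in\Sigma(\cJ)$;
\item[iii)] the eigenprojections $\{P_n\}$ of $A$ have sum $I$, and there are a decomposition of the identity $\{E_n\}\subset\cD$ and an operator $K\in\cJ$ such that
$$
a_r\Big(\sum_{n\in F}(P_n-E_n)\Big)\le a_r(K)\qquad\text{for all $r\ge0$ and all finite sets $F$.}
$$
\end{itemize}
\end{teo}

\begin{teo}[Optimal diagonalization]\label{teo optimal}
Let $A\in\cB(\cH)$ be normal. Every unitary $U$ with $UAU^*\in\cD$ satisfies $\delta_{2r}(A)\le a_r(U-I)$ for all $r\ge0$. Conversely, if $\delta_r(A)\to0$, there is a unitary $U$ with $UAU^*\in\cD$ and
\begin{equation}\label{optimal}
a_{4000r}(U-I)\le300\,\delta_r(A),\qquad r\ge0.
\end{equation}
\end{teo}

Both theorems are proved in Section \ref{proofs}. We have not tried to optimize the constants.

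\begin{rem}
The diagonal projections can be prescribed. Let $\widehat P$ project onto the closed span of those $e_i$ with $\langle Pe_i,e_i\rangle>1/2$. Suppose that $a_r(P-E)=d_r(P)\le1/4$. At each index where $E$ and $\widehat P$ differ, $|\langle(P-E)e_i,e_i\rangle|\ge1/2$. Given $n$ such indices, Ky Fan's inequality yields $n/2\le\sum_{k<n}a_k(P-E)\le r+n/4$. Thus $\rank(E-\widehat P)\le4r$ and $a_{5r}(P-\widehat P)\le d_r(P)$. So in Theorem \ref{teo ideal} one may replace $\delta_r(A)$ by $\sup_{P\in\cP(A)}a_r(P-\widehat P)$.
\end{rem}

\subsection{Proof of Theorems \ref{teo ideal} and \ref{teo optimal}}\label{proofs}

Given unitary representations $\pi,\rho$ of a group $G$ on $\cH$, an \textit{intertwiner} is an operator $D\in\cB(\cH)$ with $D\pi(g)=\rho(g)D$ for all $g\in G$. The main step is to find an intertwiner close to $I$. We first do this for one value of $r$.

\begin{lem}\label{one scale}
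Let $\pi,\rho$ be unitary representations of a finite group $G$ on $\cH$. Let $r\ge0$ and $\eps>0$ satisfy $a_r(\pi(g)-\rho(g))\le\eps$ for all $g$. Then there is an intertwiner $D$ with $a_{8r}(D-I)\le9\eps$.
\end{lem}

\begin{proof}
Put $T_g=\rho(g)\pi(g)^*$ and $\sigma=\pi\oplus\rho$. Define positive invertible operators $Q_g$ on $\cH\oplus\cH$ by
$$
\langle Q_g(x,y),(x,y)\rangle=\eps^2\|x\|^2+\|y-T_gx\|^2.
$$
If $Q$ corresponds to the unit of $G$, then $Q_g=\sigma(g)Q\sigma(g)^*$. We have $\|T_gx-x\|\le\eps\|x\|$ for $x$ in a subspace of codimension at most $r$. For such $x$ and all $y$, each of the forms of $Q$ and $Q_g$ is at most three times the other. Hence the positive parts $F_g=(Q_g-3Q)_+$ and $F_g'=(Q/3-Q_g)_+$ have rank at most $r$, and
\begin{equation}\label{compare}
Q_g\le3Q+F_g,\qquad Q/3\le Q_g+F_g'.
\end{equation}

We next construct a mean of the $Q_g$ by monotone iteration, as in \cite{HL}. Choose $0<c<C$ with $cI\le Q\le CI$. For positive invertible $X$, set
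$$
\Psi(X)=\frac2{|G|}\sum_g(X^{-1}+Q_g^{-1})^{-1}
=\frac2{|G|}\sum_g\big(X-X(X+Q_g)^{-1}X\big).
$$
This map preserves order and commutation with $\sigma(G)$, and it satisfies $\Psi(cI)\ge cI$ and $\Psi(CI)\le CI$. So the iterates $\Psi^n(CI)$ decrease strongly to an operator $X\ge cI$ commuting with $\sigma(G)$. Inversion is SOT continuous on positive operators with a common positive lower bound, so $\Psi(X)=X$. For $B\ge0$ put $\Theta(B)=X^{1/2}(X+B)^{-1}X^{1/2}$. The fixed point equation becomes
\begin{equation}\label{half}
\frac1{|G|}\sum_g\Theta(Q_g)=\frac12\,I.
\end{equation}

Now we compare $X$ with $Q$. The map $\Theta$ reverses order, and its values are positive contractions. Suppose that $B,B',F\ge0$, $B\le B'+F$ and $\rank F\le r$. Then
$$
\Theta(B')\le\Theta(B)+\big(\Theta(B')-\Theta(B'+F)\big).
$$
The last term is a positive contraction, and its rank is at most $r$ by the resolvent identity. So its trace is at most $r$. Apply this to both inequalities in \eqref{compare} and average using \eqref{half}. For every projection $\Pi$ of finite rank $d$ we obtain
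$$
\Tr\big(\Pi\,\Theta(3Q)\big)\le\frac d2+r,\qquad \frac d2\le\Tr\big(\Pi\,\Theta(Q/3)\big)+r.
$$
Let $Y=X^{-1/2}QX^{-1/2}$, so that $\Theta(tQ)=(I+tY)^{-1}$. If $\Pi\le1_{[0,1/9)}(Y)$, the first inequality gives $3d/4\le d/2+r$. If $\Pi\le1_{(9,\infty)}(Y)$, the second gives $d/2\le d/4+r$. Both spectral projections therefore have rank at most $4r$. It follows that there are closed subspaces $\cM_1,\cM_2\subset\cH\oplus\cH$, each of codimension at most $4r$, such that
$$
\langle X\xi,\xi\rangle\le9\langle Q\xi,\xi\rangle\quad(\xi\in\cM_1),\qquad
\langle Q\xi,\xi\rangle\le9\langle X\xi,\xi\rangle\quad(\xi\in\cM_2).
$$

Write $X=(X_{ij})$ as a $2\times2$ operator matrix and set $D=-X_{22}^{-1}X_{21}$. Since $X$ commutes with $\sigma(G)$, $D$ is an intertwiner. For fixed $x$, the vector $y=Dx$ minimizes $\langle X(x,y),(x,y)\rangle$. The conditions $(x,x)\in\cM_1$ and $(x,Dx)\in\cM_2$ define a closed subspace of $\cH$ of codimension at most $8r$. On it,
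\begin{align*}
\|Dx-x\|^2&\le\langle Q(x,Dx),(x,Dx)\rangle\le9\langle X(x,Dx),(x,Dx)\rangle\\
&\le9\langle X(x,x),(x,x)\rangle\le81\langle Q(x,x),(x,x)\rangle=81\eps^2\|x\|^2.\qedhere
\end{align*}
\end{proof}

The intertwiners obtained for different values of $r$ can be merged.

\begin{pro}\label{all scales}
Let $\pi,\rho$ be unitary representations of a locally finite group $G$ on $\cH$, and suppose that $\eps_r:=\sup_g a_r(\pi(g)-\rho(g))\to0$. Then there is an intertwiner $D$ with
$$
a_{64r}(D-I)\le72\,\eps_r,\qquad r\ge0.
$$
\end{pro}

\begin{proof}
Assume first that $G$ is finite, and let $\{\eta_r\}$ be a strictly positive, non-increasing null sequence with $\eta_r\ge\eps_r$. We prove the estimate with $\eta_r$ in place of $\eps_r$.

Set $r_0=0$, and let $r_{j+1}$ be the least $r\ge2r_j$ with $\eta_r\le\eta_{r_j}/2$. These integers increase strictly. Put $t_j=\eta_{r_j}$. Lemma \ref{one scale} gives intertwiners $D_j$ with $a_{8r_j}(D_j-I)\le9t_j$. Their differences $\Delta_j=D_{j+1}-D_j$ satisfy $a_{12r_{j+1}}(\Delta_j)\le27t_j/2$. As $|\Delta_j|$ commutes with $\pi(G)$, the operators
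$$
F_j=\Delta_j\,1_{(27t_j/2,\infty)}(|\Delta_j|),\qquad C_j=\Delta_j-F_j
$$
are intertwiners, with $\rank F_j\le12r_{j+1}$ and $\|C_j\|\le27t_j/2$. Thus $D=D_0+\sum_{i\ge0}C_i$ is an intertwiner, and for each $j$,
$$
D-I=(D_j-I)-\sum_{i<j}F_i+\sum_{i\ge j}C_i.
$$
The first sum has rank at most $24r_j$, and the second has norm at most $27t_j$. Hence $a_{32r_j}(D-I)\le36t_j$.

Let $r_j\le r<r_{j+1}$. If $\eta_r>t_j/2$, then $a_{64r}(D-I)\le36t_j\le72\eta_r$. Otherwise, the definition of $r_{j+1}$ forces $r<2r_j$ and $r_{j+1}=2r_j\le2r$. In that case $a_{64r}(D-I)\le36t_{j+1}\le36\eta_r$.

Now let $G$ be locally finite. For a finite subgroup $G_0$ and $\tau>0$, consider the intertwiners $D$ for $G_0$ such that
$$
a_{64r}(D-I)\le72\Big(\eps_r+\frac{\tau}{r+1}\Big),\qquad r\ge0.
$$
They form a nonempty set, which is bounded (take $r=0$) and WOT closed. These compact sets have the finite intersection property, and any operator in their intersection is as required.
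\end{proof}

\begin{lem}\label{polar}
If $D=W|D|$ with $W$ unitary, then $a_{3k}(W-I)\le2a_k(D-I)$ for all $k\ge0$.
\end{lem}

\begin{proof}
Let $t=a_k(D-I)$. On a subspace of codimension at most $k$ we have $(1-t)\|x\|\le\||D|x\|\le(1+t)\|x\|$. So the spectral projections of $|D|$ on $(-\infty,1-t)$ and $(1+t,\infty)$ have rank at most $k$, and $a_{2k}(I-|D|)\le t$. Now use $W-I=W(I-|D|)+(D-I)$.
\end{proof}

Let $\Gamma\cong\{\pm1\}^\N$ be the compact group of diagonal symmetries. The next lemma is a known type of stability statement (compare \cite{Fa}). Its proof applies the argument of \cite{BCHKS} in each coordinate.

\begin{lem}\label{blr}
Let $G$ be a group in which $g^2=1$ for all $g$. Let $f:G\to\Gamma$ satisfy $\rank(f(g)f(h)-f(gh))\le k$ for all $g,h$. Then there is a homomorphism $\rho:G\to\Gamma$ with $\rank(f(g)-\rho(g))\le3k$ for all $g$.
\end{lem}

\begin{proof}
Suppose that $G$ is finite, and give it the uniform probability. Let $f_i(g)=\langle f(g)e_i,e_i\rangle$, and let $p_i$ be the probability that $f_i(g)f_i(h)\ne f_i(gh)$. Then $\sum_ip_i\le k$. The Fourier coefficients of $f_i$ are real and their squares sum to $1$, so
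$$
1-2p_i=\mathbb E_{g,h}\,f_i(g)f_i(h)f_i(gh)=\sum_\chi\widehat{f_i}(\chi)^3\le\max_\chi\widehat{f_i}(\chi).
$$
Hence some character $\chi_i$ differs from $f_i$ with probability at most $p_i$. Define $\rho(g)e_i=\chi_i(g)e_i$. The function $u(g)=\rank(f(g)-\rho(g))$ has mean at most $k$. Comparing $f(g)$ with $f(h)f(hg)$ gives $u(g)\le k+u(h)+u(hg)$, and averaging over $h$ gives $u(g)\le3k$.

In general $G$ is abelian and locally finite. For each finite subgroup, the maps in $\Gamma^G$ whose restriction to it has the required properties form a nonempty closed set. By compactness of $\Gamma^G$, these sets have a common point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo optimal}]
For a projection $P$ and a unitary $U$ we have $P-UPU^*=[P-\frac12I,\,U-I]\,U^*$, and therefore
\begin{equation}\label{easy}
a_{2r}(P-UPU^*)\le a_r(U-I).
\end{equation}
If $UAU^*\in\cD$, then $UPU^*\in\cD$ for every $P\in\cP(A)$. This proves the first assertion.

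Assume now that $\delta_r:=\delta_r(A)\to0$. Let $G=G(A)$, and let $m$ be the least index with $\delta_m<1/3$. For $g\in G$ and $r\ge m$, choose $f^{(r)}(g)\in\Gamma$ with $a_r(g-f^{(r)}(g))\le2\delta_r$. Put $f=f^{(m)}$. From
$$
f(g)f(h)-f(gh)=(f(g)-g)f(h)+g(f(h)-h)+(gh-f(gh))
$$
we get $a_{3m}(f(g)f(h)-f(gh))\le6\delta_m<2$. By Remark \ref{facts} iv) and Lemma \ref{blr}, there is a homomorphism $\rho:G\to\Gamma$ with $\rank(f(g)-\rho(g))\le9m$. For $r\ge m$ we also have $a_{r+m}(f^{(r)}(g)-f(g))<2$. Thus $\rank(f^{(r)}(g)-\rho(g))\le r+10m\le11r$, and
$$
a_{12r}(g-\rho(g))\le2\delta_r,\qquad g\in G,\ r\ge m.
$$
Proposition \ref{all scales} now yields an operator $D$ with $Dg=\rho(g)D$ for all $g\in G$, and
\begin{equation}\label{Dbound}
a_{768r}(D-I)\le144\,\delta_r,\qquad r\ge m.
\end{equation}

It remains to turn $D$ into a diagonalizing unitary. Since $D-I$ is compact, $\ker D$ and $\ker D^*$ have the same finite dimension $d$. The first space is invariant under $G$, so it reduces $A$. The second is invariant under $\rho(G)$. The partial isometry $V$ in the polar decomposition $D=V|D|$ maps $(\ker D)^\perp$ onto $(\ker D^*)^\perp$, and $Vg=\rho(g)V$.

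Write $\rho(g)e_i=\chi_i(g)e_i$, and let $\cH_\chi$ be the closed span of $\{e_i:\chi_i=\chi\}$. The space $\ker D^*$ is spanned by joint eigenvectors of $\rho(G)$, and each of these lies in some $\cH_\chi$. So $\ker D^*=\bigoplus_\chi\cN_\chi$ with $\cN_\chi\subset\cH_\chi$. Choose $\cN_\chi'\subset\cH_\chi$ spanned by $\dim\cN_\chi$ of the vectors $e_i$, and put $\cN'=\bigoplus_\chi\cN'_\chi$. Let $Z$ be a unitary that preserves each $\cN_\chi+\cN_\chi'$, maps $\cN_\chi$ onto $\cN_\chi'$, and is the identity on the orthogonal complement of these spaces. Then $Z$ commutes with $\rho(G)$ and $\rank(Z-I)\le2d$.

Take an orthonormal basis of $\ker D$ consisting of eigenvectors of $A$. Extend $V$ to a unitary $W$ by sending this basis to $\{Z^*e_i:e_i\in\cN'\}$, and set $U=ZW$. For $g\in G$, the operator $UgU^*$ agrees with $\rho(g)$ on $\cN'^\perp$, and has each $e_i\in\cN'$ as an eigenvector. So $U$ diagonalizes all spectral projections of $A$, and $UAU^*\in\cD$.

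Finally, $a_{5k}(U-I)\le2a_k(D-I)$ for every $k$. For $k\ge d$ this follows from Lemma \ref{polar}, because $\rank(U-W)\le2k$. For $k<d$ it holds because $D-I$ is isometric on $\ker D$, so that $a_k(D-I)\ge1$. Together with \eqref{Dbound}, this gives $a_{3840r}(U-I)\le288\,\delta_r$ for $r\ge m$. For $r<m$, \eqref{optimal} is trivial since $\delta_r\ge1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo ideal}]
If i) holds with the unitary $U$, put $E_n=UP_nU^*$. By \eqref{easy}, iii) holds for any $K$ with $a_r(K)=a_{\lfloor r/2\rfloor}(U-I)$. If iii) holds, its inequality extends to infinite sets $F$ by Remark \ref{facts} iii). Every spectral projection of $A$ is of the form $P_F$, so $\delta(A)\le a(K)$, which gives ii). If ii) holds, then $\delta_r(A)\to0$, and the unitary in \eqref{optimal} belongs to $\cU_\cJ(\cH)$.
\end{proof}

\subsection{Remarks and consequences}

The unitary in \eqref{optimal} does not depend on any ideal. This has the following immediate consequence.

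\begin{cor}
Let $A$ be $\cU_{\cK(\cH)}(\cH)$-diagonalizable, and let $\cJ_A$ be the ideal generated by an operator with singular values $\delta(A)$. Then $A$ is $\cU_\cJ(\cH)$-diagonalizable if and only if $\cJ_A\subset\cJ$, and one unitary serves for all such $\cJ$. In particular, the family of these ideals is closed under arbitrary intersections.
\end{cor}

For projections $P,E$ with compact difference, the \textit{essential codimension} $[P:E]$ is the Fredholm index of $EP:\ran P\to\ran E$. The next result is the counterpart, for all proper ideals, of \cite[Cor.~3.15]{CM}.

\begin{cor}
Let $\cJ$ be a proper operator ideal, and let $\{P_n\}$ and $\{E_n\}$ be decompositions of the identity. Some $U\in\cU_\cJ(\cH)$ satisfies $UP_nU^*=E_n$ for all $n$ if and only if
$$
\Big\{\sup_{F\text{ finite}}a_r(P_F-E_F)\Big\}_{r\ge0}\in\Sigma(\cJ)\qquad\text{and}\qquad[P_n:E_n]=0\ \text{ for all }n.
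$$
\end{cor}

\begin{proof}
If $U$ exists, the first condition follows from \eqref{easy}. The second holds because $E_nP_n$ is a compact perturbation of the unitary $U:\ran P_n\to\ran E_n$.

Conversely, apply Proposition \ref{all scales} to the group of finite sets of indices under symmetric difference, with $\pi(F)=I-2P_F$ and $\rho(F)=I-2E_F$. We get $D\in I+\cJ$ with $DP_n=E_nD$. Its restriction $D_n:\ran P_n\to\ran E_n$ is a compact perturbation of $E_nP_n$, so it has index zero. Hence $D_n=W_n|D_n|$ for a unitary $W_n:\ran P_n\to\ran E_n$. By Lemma \ref{polar}, $U=\bigoplus_nW_n$ belongs to $\cU_\cJ(\cH)$.
\end{proof}

\begin{rem}\label{series}
Theorem \ref{teo ideal} contains the sufficiency of \eqref{CM}. Let $K$ and $L$ be the two sums in \eqref{CM}. As observed in \cite{CM}, $\sum_nE_n=I+L-K$. This is a diagonal operator with integer entries, and all but finitely many of them equal $1$. After finite rank changes in finitely many $E_n$, which preserve \eqref{CM}, we may assume that $\{E_n\}$ is a decomposition of the identity. Then $I-K=\sum_nE_nP_n$ satisfies $E_F(I-K)=(I-K)P_F$, that is,
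\begin{equation}\label{KF}
P_F-E_F=KP_F-E_FK.
\end{equation}
So $a_{2r}(P_F-E_F)\le2a_r(K)$, and condition iii) of Theorem \ref{teo ideal} follows.
\end{rem}

It is shown in \cite[Example 3.12]{CM} that \eqref{CM} is not necessary when $\cJ=\cF(\cH)$. The idea of that example works for every ideal that is not arithmetic mean closed.

\begin{pro}
Let $\cJ$ be a proper ideal that is not arithmetic mean closed. Then there is a $\cU_\cJ(\cH)$-diagonalizable operator for which no sequence of diagonal projections satisfies \eqref{CM}.
\end{pro}

\begin{proof}
By the theorem of Kaftal and Weiss, there is a self-adjoint contraction $X\in\cJ$ with $\cC(X)\notin\cJ$. Let $U=(I-X^2)^{1/2}+iX\in\cU_\cJ(\cH)$. Let $E_n^0$ be the projection onto $\mathbb Ce_n$, and put $P_n=U^*E_n^0U$ and $A=\sum_nn^{-1}P_n$.

Suppose that $\{E_n\}$ satisfies \eqref{CM}, and normalize it as in Remark \ref{series}. Since $K$ is compact, \eqref{KF} gives $\|P_n-E_n\|\to0$. Also $\|P_n-E_n^0\|=\|[E_n^0,U-I]\|\to0$. So $E_n=E_n^0$ for large $n$, and the remaining $E_n$ have finite rank. Therefore $\cC(U^*)U=\sum_nE_n^0P_n$ belongs to $I+\cJ$, and so does $\cC(U^*)$. Taking imaginary parts gives $\cC(X)\in\cJ$, a contradiction.
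\end{proof}

\section{On testing one spectral projection at a time}\label{single}

By \eqref{easy}, condition \eqref{L} is always necessary for restricted diagonalization. It implies that $d(P)\in\Sigma(\cJ)$ for each $P\in\cP(A)$, whereas Theorem \ref{teo ideal} requires this of the supremum of these sequences. We now examine the gap between the two conditions, starting with the largest proper ideal.

\begin{teo}\label{teo compact}
A normal operator $A$ that satisfies \eqref{L} for $\cJ=\cK(\cH)$ is $\cU_{\cK(\cH)}(\cH)$-diagonalizable. In particular, its eigenvectors span $\cH$.
\end{teo}

\begin{proof}
We must show that $\delta_r(A)\to0$. Let $\mu(P)=\sum_i2^{-i}\langle Pe_i,e_i\rangle$. With the metric $\mu(P\sd Q)$, the group $\cP(A)$ is the measure algebra of the probability measure $\Delta\mapsto\mu(1_\Delta(A))$. It is complete, and its topology is the SOT.

Fix $\eps>0$. The closed sets $\{P:d_r(P)\le\eps\}$, $r\ge0$, cover $\cP(A)$. By Baire's theorem, one of them contains a ball of some radius $\tau>0$. For this $r$, \eqref{subadd} gives $d_{2r}(P)\le2\eps$ whenever $\mu(P)<\tau$. Write $I=Q_1+\dots+Q_N$ in $\cP(A)$, where each $Q_i$ is an atom or satisfies $\mu(Q_i)<\tau$. An atom has only two subprojections in $\cP(A)$. So there is $k$ such that
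$$
d_k(PQ_i)\le2\eps,\qquad P\in\cP(A),\ 1\le i\le N.
$$
By Loreaux's theorem, or Theorem \ref{teo ideal}, applied to $\sum_i i\,Q_i$, there is a decomposition of the identity $E_1,\dots,E_N\in\cD$ with each $Q_i-E_i$ compact. Choose $l$ with $a_l(Q_i-E_i)\le\eps/(2N)$ for all $i$.

Given $P\in\cP(A)$, put $Y_i=PQ_i$ and choose diagonal projections $F_i$ with $a_k(Y_i-F_i)\le2\eps$. Then $F=\sum_iE_iF_i$ is a diagonal projection, and
$$
P-F=\sum_iE_i(Y_i-F_i)E_i+\sum_i\big((Q_i-E_i)Y_i+E_iY_i(Q_i-E_i)\big).
$$
The first sum is an orthogonal direct sum, so its $a_{Nk}$ is at most $2\eps$. For the second, $a_{2Nl}$ is at most $\eps$. Hence $\delta_{Nk+2Nl}(A)\le3\eps$.
\end{proof}

Consequently, if \eqref{L} holds for some proper ideal, then $\cP(A)$ consists of the sums $P_S$ of eigenprojections. It is then a compact group, and its Haar probability corresponds to putting each index in $S$ independently with probability $1/2$.

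Let $\Phi$ be a symmetric norming function \cite{GK}, extended to infinite sequences as the supremum over their truncations. For $0<p\le1$, put
$$
\|T\|_{\Phi,p}=\Phi\big(\{a_r(T)^p\}_r\big)^{1/p},\qquad\fS_{\Phi,p}=\{T\in\cK(\cH):\|T\|_{\Phi,p}<\infty\}.
$$
These ideals include all $\fS_\Phi$, the Schatten ideals $\fS_q$ for $0<q\le\infty$, and the weak Schatten ideals.

\begin{teo}\label{teo classical}
Let $\cJ$ be a countably generated proper ideal, such as $\cF(\cH)$, or one of the ideals $\fS_{\Phi,p}$. Then a normal operator $A$ is $\cU_\cJ(\cH)$-diagonalizable if and only if it satisfies \eqref{L}. For $\cJ=\fS_{\Phi,p}$ and such an $A$, the quantities
$$
\inf\{\|U-I\|_{\Phi,p}:U\in\cU_\cJ(\cH),\ UAU^*\in\cD\}\qquad\text{and}\qquad\sup_{P\in\cP(A)}\inf_E\|P-E\|_{\Phi,p}
$$
are comparable, with constants depending only on $p$. Here $E$ runs over the diagonal projections in $P+\cJ$.
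\end{teo}

\begin{proof}
Assume \eqref{L}. Then $\delta_r(A)\to0$ and $\cP(A)$ is compact. If countably many closed sets $C_j$ cover $\cP(A)$, one of them has interior points, and so
\begin{equation}\label{cover}
\cP(A)=(Q_1\sd C_j)\cup\dots\cup(Q_l\sd C_j)
\end{equation}
for some $j$ and some $Q_1,\dots,Q_l\in\cP(A)$.

Suppose that $\cJ$ is generated by $T_1,T_2,\dots$. Every element of $\Sigma(\cJ)$ is dominated by one of the sequences $\alpha^{(j)}\in\Sigma(\cJ)$ given by $\alpha^{(j)}_r=j\sum_{i\le j}a_{\lfloor r/j\rfloor}(T_i)$. Take $C_j=\{P:d(P)\le\alpha^{(j)}\}$. By \eqref{cover} and \eqref{subadd}, $\delta_{2r}(A)\le\alpha^{(j)}_r+\sum_id_r(Q_i)$. So $\delta(A)\in\Sigma(\cJ)$, and Theorem \ref{teo ideal} applies.

Suppose now that $\cJ=\fS_{\Phi,p}$. If $\beta\ge0$ is non-increasing and $\beta_{mr}\le\alpha_r$ for all $r$, splitting $\beta$ into $m$ subsequences gives
\begin{equation}\label{dil}
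\Phi(\beta)\le m\,\Phi(\alpha).
\end{equation}
The function $\nu(P)=\Phi(d(P)^p)$ is finite and lower semicontinuous on $\cP(A)$. By \eqref{subadd} and \eqref{dil}, $\nu(P\sd Q)\le2\nu(P)+2\nu(Q)$. So \eqref{cover}, with $C_j=\{\nu\le j\}$, shows that $\nu$ is bounded. Integrating $d_{2r}(P)^p\le d_r(Q)^p+d_r(P\sd Q)^p$ over $Q$ with respect to Haar measure, we get
$$
\delta_{2r}(A)^p\le2\int d_r(Q)^p\,dQ.
$$
By \eqref{dil} and the convexity of $\Phi$, applied to truncations, $\Phi(\delta(A)^p)\le4\sup\nu<\infty$. Hence $\delta(A)\in\Sigma(\cJ)$.

Moreover, the unitary in \eqref{optimal} satisfies $\|U-I\|_{\Phi,p}^p\le16000\cdot300^p\sup\nu$, and $\nu(P)\le\inf_E\|P-E\|_{\Phi,p}^p$. In the other direction, \eqref{easy} gives $\|P-UPU^*\|^p_{\Phi,p}\le2\|U-I\|^p_{\Phi,p}$ for every $U\in\cU_\cJ(\cH)$.
\end{proof}

For general ideals, the answer depends on multiplicities. We say that a normal operator has \textit{eventually bounded multiplicities} if, for some $M\in\N$, all but finitely many of its eigenvalues have multiplicity at most $M$. This includes operators with finite spectrum.

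\begin{teo}\label{teo bounded}
Let $\cJ$ be any proper operator ideal. A normal operator $A$ with eventually bounded multiplicities is $\cU_\cJ(\cH)$-diagonalizable if and only if it satisfies \eqref{L}.
\end{teo}

\begin{proof}
Assume \eqref{L}. By Theorem \ref{teo compact}, some $U\in\cU_{\cK(\cH)}(\cH)$ diagonalizes $A$. In view of Loreaux's theorem, we may suppose that there are infinitely many eigenprojections $P_n$. Let $\rank P_n\le M$ for $n>n_0$, and put $E_n=UP_nU^*$. If $E$ is a diagonal projection with $P_S-E\in\cJ$, then $E-E_S$ is compact, hence of finite rank. So $[P_S,U]=(P_S-E_S)U\in\cJ$ for all $S\subset\N$.

Let $Q=\sum_{n>n_0}P_n$ and $K=Q(U-I)Q$. Let $L\in\cJ$ be the sum of the off-diagonal blocks of $U$ with respect to $P_1,\dots,P_{n_0},Q$. Then $[P_S,U]=[P_S,K]+[P_S,L]$. Thus $[P_S,K]\in\cJ$, and
$$
\delta_{3r}(A)\le b_r+2a_r(L),\qquad\text{where }b_r=\sup_Sa_r([P_S,K]).
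$$
It suffices to prove that $b\in\Sigma(\cJ)$, and we may assume that all $b_r>0$. Put $B_S=P_SK(I-P_S)=P_S[P_S,K]\in\cJ$, so that $[P_S,K]=B_S-B_{S^c}$. We show that $a(B_S)$ controls $b$ for almost every $S$.

Fix $k\ge1$, let $\tau=b_{4k}/5$, and choose $S_0$ with $a_{4k}([P_{S_0},K])\ge4\tau$. For any $S$, with $S'=S\sd S_0$, the Leibniz rule gives
$$
[P_{S_0},K]=(I-2P_S)[P_{S'},K]+[P_S,K](I-2P_{S'}).
$$
Hence $a_k(B_T)\ge\tau$ for at least one $T$ among $S,S^c,S',S'^c$. For random $S$ these four sets have the same distribution, so $a_k(B_S)\ge\tau$ with probability at least $1/4$. The continuous function
$$
h_k(S)=\sum_{i<k}\min\{1,\,a_i(B_S)^2/\tau^2\}
$$
therefore has mean at least $k/4$.

We estimate its variance by a self-bounding argument (see \cite[Ch.~3]{BLM} for this method). Fix $S$. The singular value decomposition gives a contraction $C$ such that $B'=B_SC$ has rank at most $k$ and $a_i(B')=\min\{\tau,a_i(B_S)\}$ for $i<k$. Then $h_k(S)=\tau^{-2}\|B'\|_2^2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. For $n\in S$, the operator
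$$
B_{S\setminus\{n\}}(I-P_S)C=(I-P_n)B'
$$
has rank at most $k$ and norm at most $\tau$. Consequently
$$
h_k(S\setminus\{n\})\ge\tau^{-2}\|(I-P_n)B'\|_2^2=h_k(S)-\tau^{-2}\|P_nB'\|_2^2.
$$
The numbers $\tau^{-2}\|P_nB'\|_2^2$ have sum at most $k$. Each is at most $M$, since $\rank(P_nK)\le M$ for every $n$. The same argument, with $K^*$ and $S^c$ in place of $K$ and $S$, handles $n\notin S$. Altogether,
$$
\sum_n\big(h_k(S)-h_k(S\sd\{n\})\big)_+^2\le2Mk.
$$
The Poincar\'e inequality on $\{0,1\}^\N$, which is immediate from the Walsh expansion, now gives
\begin{align*}
\operatorname{Var}h_k&\le\frac14\sum_n\mathbb E\big(h_k(S)-h_k(S\sd\{n\})\big)^2\\
&=\frac12\sum_n\mathbb E\big(h_k(S)-h_k(S\sd\{n\})\big)_+^2\le Mk.
\end{align*}
By Chebyshev's inequality, $h_k(S)<k/8$ with probability at most $64M/k$.

By the Borel--Cantelli lemma, almost every $S$ satisfies $h_k(S)\ge k/8$ for all large $k$ of the form $16\cdot2^j$. Fix such an $S$. Since $h_k(S)\le k/16+k\,a_{k/16}(B_S)^2/\tau^2$, we get $a_{k/16}(B_S)\ge\tau/4$. That is, $b_{64\cdot2^j}\le20\,a_{2^j}(B_S)$ for large $j$. Hence $b_{128r}\le20\,a_r(B_S)$ for large $r$, and $b\in\Sigma(\cJ)$.
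\end{proof}

The hypothesis on multiplicities cannot be weakened at all, and a single ideal shows this. The construction uses the graphs of finite chromatic number, a familiar example in the theory of ideals of sets (see \cite{Hr}).

\begin{teo}\label{teo counter}
There is a proper arithmetic mean closed ideal $\cJ_0$, complete under a unitarily invariant norm, with the following property. If $B\in\cD$ does not have eventually bounded multiplicities, then some operator unitarily equivalent to $B$ satisfies \eqref{L} for $\cJ_0$ but is not $\cU_{\cJ_0}(\cH)$-diagonalizable.
\end{teo}

\begin{proof}
Consider the disjoint union of the complete graphs on $2,3,4,\dots$ vertices, and list its edges as $\gamma_1,\gamma_2,\dots$. For a set $Y$ of vertices, let $\partial Y$ be the set of $j$ such that $\gamma_j$ has exactly one endpoint in $Y$. Given $Y_1,\dots,Y_l$, each complete graph with more than $2^l$ vertices has two vertices that no $Y_i$ separates. So $\partial Y_1\cup\dots\cup\partial Y_l$ has infinite complement. It follows that some free ultrafilter $\omega$ on $\N$ contains every set $\N\setminus\partial Y$.

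Put $r_j=4^{j^2}$, $t_j=r_j^{-1/2}$ and $\kappa_n(T)=n^{-1/2}\sum_{r<n}a_r(T)$. Define
$$
\cJ_0=\Big\{T\in\cK(\cH):\ \sup_n\kappa_n(T)<\infty,\ \ \lim_{j\to\omega}\kappa_{r_j}(T)=0\Big\}.
$$
Each $\kappa_n$ is a multiple of a Ky Fan norm. So $\cJ_0$ is a closed subideal of the weak Hilbert--Schmidt class, which is complete under $\sup_n\kappa_n$. It contains $\cF(\cH)$, and it is arithmetic mean closed by its definition.

Let $E_1,E_2,\dots$ be the eigenprojections of $B$, so that $\limsup_n\rank E_n=\infty$. Each vertex lies on finitely many edges. We can therefore assign distinct indices $n(v)$ to the vertices $v$ so that $\rank E_{n(v)}\ge\sum_{j:v\in\gamma_j}r_j$. For each edge $\gamma_j=\{v,w\}$ choose $r_j$ planes, each spanned by one basis vector in $\ran E_{n(v)}$ and one in $\ran E_{n(w)}$, never using a basis vector twice. Let $U$ rotate each plane of $\gamma_j$ by the angle $\arcsin t_j$ and fix the remaining basis vectors. Set $A=U^*BU$ and $P_n=U^*E_nU$.

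Let $S\subset\N$ and $Y=\{v:n(v)\in S\}$. The nonzero singular values of $P_S-E_S$ are the numbers $t_j$ with $j\in\partial Y$, each repeated $2r_j$ times. Since $\sum_{i\le j}2r_i\le4r_j$, we have $a_r(P_S-E_S)\le2(r+1)^{-1/2}$. Thus $\sup_n\kappa_n(P_S-E_S)\le4$. For $j\notin\partial Y$,
$$
\kappa_{r_j}(P_S-E_S)\le t_j\Big(\sum_{i<j}2r_it_i+r_jt_{j+1}\Big)\le4\cdot2^{1-2j}+2^{-1-2j}.
$$
As $\N\setminus\partial Y\in\omega$, we conclude that $P_S-E_S\in\cJ_0$. So $A$ satisfies \eqref{L}.

On the other hand, fix $j$ and $r<r_j$, and take $S=\{n(v)\}$ with $v\in\gamma_j$. Suppose that $a_r(P_S-E)<t_j$ for some diagonal projection $E$. Since $t_j\le1/2$ and $\|P_S-E_S\|\le1/2$, Remark \ref{facts} iv) gives $\rank(E-E_S)\le r$. Then $a_{2r}(P_S-E_S)<t_j$, which is impossible because $t_j$ occurs $2r_j$ times as a singular value. Hence $\delta_r(A)\ge t_j$ for all $r<r_j$, and
$$
r_j^{-1/2}\sum_{r<r_j}\delta_r(A)\ge1\qquad\text{for every }j.
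$$
So $\delta(A)\notin\Sigma(\cJ_0)$, and $A$ is not $\cU_{\cJ_0}(\cH)$-diagonalizable by Theorem \ref{teo ideal}.
\end{proof}

\begin{rem}
Let $B\in\cD$. By Theorems \ref{teo bounded} and \ref{teo counter}, condition \eqref{L} characterizes restricted diagonalization on the unitary orbit of $B$, for all proper ideals, if and only if $B$ has eventually bounded multiplicities. In particular, the common bound in Theorem \ref{teo ideal} cannot be omitted. We do not have a description of all the ideals for which it can be omitted for every normal operator; Theorem \ref{teo classical} gives sufficient conditions only.
\end{rem}

\end{document}
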